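\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\begin{abstract}
We prove that for every prime power $q\equiv 2 \bmod 3$, Gerzon's bound on equiangular lines is attained in unitary geometries of infinitely many dimensions over $\F_{q^2}$.
In particular, it is attained over $\F_4$ in every dimension $d=3^k$.
Such families were previously known only for $q\equiv 3\bmod 4$.
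We also find necessary conditions for equality, which show that the hypothesis on $q$ is sharp for infinitely many of our dimensions.
Finally, we prove that Gerzon's bound is asymptotically sharp over $\F_{q^2}$ whenever $q$ is not a square.
\end{abstract}

\title[Gerzon equality over a fixed finite field]{Gerzon equality in unitary geometry over a fixed finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Which finite fields admit $d^2$ equiangular lines in infinitely many dimensions $d$?
To explain the question, let $q$ be a power of a prime $p$, and equip $\F_{q^2}^d$ with the form $(x,y)=\sum_i x_i^q y_i$.
Following Greaves, Iverson, Jasper, and Mixon~\cite{GIJM}, we call $\varphi_1,\dotsc,\varphi_n\in\F_{q^2}^d$ an \textbf{$(a,b)$-equiangular system} when
\[
(\varphi_j,\varphi_j)=a \quad\text{for all } j,
\qquad
(\varphi_i,\varphi_j)(\varphi_j,\varphi_i)=b \quad\text{for all } i\neq j.
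\]
Write $N(d,q)$ for the largest size of such a system with $a^2\neq b$.
Then \textbf{Gerzon's bound} says that $N(d,q)\leq d^2$, exactly as for the complex numbers~\cite{LS73,GIJM}, and a system that attains it is an equiangular tight frame (ETF).
Problem~7.11 of~\cite{GIJM} asks for all pairs $(d,q)$ with equality.

If $d$ is fixed and $q$ is free, then examples come from characteristic zero, since every complex ETF projects into infinitely many finite fields~\cite[Theorem~7.1]{GIJM}.
Zauner~\cite{Z99} conjectured that $\mathbb{C}^d$ always contains $d^2$ equiangular lines, and a proof building on~\cite{AFK25,RW26} was recently announced; see the account in~\cite{VO26}.
However, the finite fields obtained in this way depend on $d$.
Here we are concerned with the opposite regime.

\begin{problem}
\label{prob: main}
For which $q$ does $N(d,q)=d^2$ hold for infinitely many $d$?
\end{problem}

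The first example was $q=3$, where Theorem~6.5 of~\cite{GIJM} gives equality for $d=2^{2l+1}$.
Iverson and Mixon~\cite{IM25} extended that construction by means of modular Hadamard matrices.
They obtained every $d\equiv 2\bmod 6$ for $q=3$, and infinitely many dimensions for each prime $q\equiv 3\bmod 4$, hence also for its odd powers.
All of these systems are modeled on Hoggar's $64$ lines in $\mathbb{C}^8$.
They have $d\equiv 8\bmod p$, and they require that $-1$ is not a square in $\F_q$.
Iverson, King, and Mixon~\cite{IKM21} gave a different construction using Singer difference sets, but there $d$ divides $q+1$, and so each field receives only finitely many dimensions.
To our knowledge, Problem~\ref{prob: main} was open for every even $q$ and every $q\equiv 1\bmod 4$.

We prove that Gerzon's bound is attained in infinitely many dimensions for every $q\equiv 2\bmod 3$.
Specifically, if $\ell$ is an odd prime divisor of $q+1$, then
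\[
N(d,q)=d^2 \qquad\text{whenever } d=3\ell^k \text{ and } \ell^k\equiv 1 \bmod p
\]
(Theorem~\ref{thm: main}).
This includes the smallest unitary field $\F_4$, where we get equality in every dimension $d=3^k$.
Together with~\cite{IM25}, it answers Problem~\ref{prob: main} affirmatively for all odd powers of all primes $p\not\equiv 1\bmod 12$ (Corollary~\ref{cor: fields}).
Our model is the Hesse configuration of nine lines in $\mathbb{C}^3$, and we enlarge each of its three coordinates to a space that carries a complete set of mutually unbiased bases.
For $\ell\geq5$, the result may be taken to consist of the translations and modulations of one explicit vector (Theorem~\ref{thm: Gabor}).

We also give necessary conditions for equality in Gerzon's bound (Theorem~\ref{thm: necessary}).
They show that in dimension $d=3^{2l+1}\equiv 3\bmod p$, equality holds \emph{if and only if} $q\equiv 2\bmod 3$.
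They also show that the construction in~\cite{GIJM} accounts for every dimension $2^k>1$ in which equality occurs over $\F_9$.

We do not settle Problem~\ref{prob: main} when $p\equiv 1\bmod 12$ or when $q$ is a square.
We do prove that $N(d,q)=(1-o(1))d^2$ as $d\to\infty$ for every nonsquare $q$, and so in particular for every prime (Theorem~\ref{thm: asymptotic}).

The paper is laid out as follows.
Section~\ref{sec: prelim} collects the background we need.
Section~\ref{sec: MUB} contains the main construction, and Section~\ref{sec: necessary} derives the necessary conditions.
Section~\ref{sec: tournaments} proves the asymptotic result and closes with open problems.

\section{Preliminaries}
\label{sec: prelim}

Throughout, $q$ is a power of the prime $p$, and $[n]=\{1,\dotsc,n\}$.
For $\alpha\in\F_{q^2}$ we write $\overline{\alpha}=\alpha^q$, and we call $\alpha$ \textbf{unimodular} if it belongs to
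\[
\T_q=\{\alpha\in\F_{q^2}:\overline{\alpha}\alpha=1\},
\]
a cyclic group of order $q+1$.
The map $\alpha\mapsto\overline\alpha\alpha$ takes $\F_{q^2}$ onto $\F_q$.
The conjugate transpose of a matrix $A$ is $A^*$, and $J$ denotes an all-ones matrix.
Given a finite set $K$, the space $\F_{q^2}^K$ has orthonormal basis $\{\delta_x\}_{x\in K}$, where $\delta_x$ is the indicator function of $x$.

An $(a,b)$-equiangular system $\{\varphi_j\}_{j\in[n]}$ is an \textbf{$(a,b,c)$-ETF} if it spans $\F_{q^2}^d$ and satisfies $\sum_j\varphi_j\varphi_j^*=cI$.
Taking the trace of this identity, before and after multiplying by $\varphi_1\varphi_1^*$, gives
\begin{equation}
\label{eq: traces}
na=dc
\qquad\text{and}\qquad
ac=a^2+(n-1)b.
\end{equation}
We rely on the following results.

\begin{proposition}[{\cite[Theorem~4.2]{GIJM}}]
\label{prop: Gerzon}
If $a^2\neq b$, then an $(a,b)$-equiangular system in $\F_{q^2}^d$ has at most $d^2$ vectors.
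One with exactly $d^2$ vectors is an $(a,b,c)$-ETF for some $c\in\F_q$, and $c=0$ if $a=0$.
\end{proposition}

\begin{proposition}[{\cite[Theorem~3.13]{GIJM}}]
\label{prop: factor}
If $G=G^*\in\F_{q^2}^{n\times n}$ has rank at most $d$, then it is the Gram matrix of $n$ vectors in $\F_{q^2}^d$.
\end{proposition}

\begin{proposition}[{\cite[Corollary~6 and Example~7]{IM25}}]
\label{prop: IM}
If $p\equiv3\bmod4$, then $N(d,p)=d^2$ for infinitely many $d$.
Moreover, $N(d,3)=d^2$ for all $d\equiv 2\bmod 6$.
\end{proposition}

Clearly $N(d,q)$ is nondecreasing in $d$.
If $e$ is odd, then $\alpha^{p^e}=\alpha^p$ for every $\alpha\in\F_{p^2}$, and consequently
\begin{equation}
\label{eq: odd extension}
N(d,p^e)\geq N(d,p) \qquad\text{for odd } e.
\end{equation}

\section{ETFs from mutually unbiased bases}
\label{sec: MUB}

This section is devoted to our main result.

\begin{theorem}
\label{thm: main}
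Suppose $q\equiv2\bmod3$.
Let $\ell$ be an odd prime divisor of $q+1$, let $k\geq0$ satisfy $\ell^k\equiv1\bmod p$, and put $d=3\ell^k$.
Then $\F_{q^2}^d$ admits a $(2,1,6)$-ETF of $d^2$ vectors, and $N(d,q)=d^2$.
In particular, Gerzon's bound is attained in infinitely many dimensions over $\F_{q^2}$.
\end{theorem}

We first produce mutually unbiased bases in dimension $\ell^k$, and then we assemble three copies of them into an ETF.

\subsection{Mutually unbiased bases over finite fields}

\begin{definition}
\label{def: MUB}
Let $K$ be a set of size $m$.
We call $\{u_{t,s}\}_{t,s\in K}$ in $\F_{q^2}^K$ a \textbf{complete unbiased family} of order $m$ if the following hold:
\begin{itemize}
\item[(U1)] every entry of every $u_{t,s}$ is unimodular,
\item[(U2)] $(u_{t,s},u_{t,s'})=0$ whenever $s\neq s'$,
\item[(U3)] $(u_{t,s},u_{t',s'})(u_{t',s'},u_{t,s})=m$ whenever $t\neq t'$.
\end{itemize}
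\end{definition}

Over $\mathbb{C}$, these conditions describe $m$ orthogonal bases that join the standard basis to form $m+1$ mutually unbiased bases.
The two families below are the classical quadratic~\cite{WF89} and cubic~\cite{A80,KR04} ones.
The usual argument works over a finite field, and we include it for the reader's convenience.

\begin{lemma}
\label{lem: MUB}
Let $\ell$ be an odd prime divisor of $q+1$, and let $K$ be a finite field of characteristic $\ell$.
Choose a nontrivial homomorphism $\chi\colon (K,+)\to\T_q$.
Then
\begin{equation}
\label{eq: quadratic}
u_{t,s}(x)=\chi(tx^2+sx)
\end{equation}
defines a complete unbiased family of order $|K|$.
If $\ell\geq5$, then so does
\begin{equation}
\label{eq: cubic}
u_{t,s}(x)=\chi\bigl((x-t)^3+s(x-t)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Such a $\chi$ exists since $\T_q$ has a subgroup of order $\ell$, and (U1) is clear.
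In both cases,
\[
(u_{t,s},u_{t',s'})=\sum_{x\in K}\chi(c_2x^2+c_1x+c_0)=:g
\]
for some $c_0,c_1,c_2\in K$, where $c_2=t'-t$ for~\eqref{eq: quadratic} and $c_2=3(t-t')$ for~\eqref{eq: cubic}.
If $t=t'$ and $s\neq s'$, then $c_2=0$ and $c_1=s'-s\neq0$.
Since a nontrivial character sums to zero, $g=0$.
If $t\neq t'$, then $2c_2\neq0$, and so
\[
\overline{g}g=\sum_{h\in K}\chi(c_2h^2+c_1h)\sum_{x\in K}\chi(2c_2hx)=|K|. \qedhere
\]
\end{proof}

\subsection{Gerzon equality in dimension $3m$}

For the rest of this section we assume $q\equiv2\bmod3$, and we fix $\omega\in\T_q$ of order $3$.
Then $1+\omega+\omega^2=0$.

\begin{proposition}
\label{prop: triangle}
Let $\{u_{t,s}\}_{t,s\in K}$ be a complete unbiased family of order $m\equiv1\bmod p$.
Then the $9m^2$ vectors
\begin{equation}
\label{eq: triangle}
\varphi_{i,j,t,s}=\delta_i\otimes\delta_t+\omega^j\,\delta_{i+1}\otimes u_{t,s},
\qquad\text{for } i,j\in\Z/3\Z,\ t,s\in K,
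\end{equation}
form a $(2,1,6)$-ETF in $\F_{q^2}^{\Z/3\Z}\otimes\F_{q^2}^K\cong\F_{q^2}^{3m}$, and they attain Gerzon's bound.
\end{proposition}

\begin{proof}
We have $m=1$ in $\F_{q^2}$.
Therefore $(u_{t,s},u_{t,s})=1$ by (U1), and $(u_{t,s},u_{t',s'})$ is unimodular for $t\neq t'$ by (U3).
Consider $\varphi=\varphi_{i,j,t,s}$ and $\varphi'=\varphi_{i',j',t',s'}$.

First suppose $i\neq i'$.
After interchanging the two vectors if necessary, $i'=i+1$.
The sets $\{i,i+1\}$ and $\{i+1,i+2\}$ meet only in $i+1$, and so
\[
(\varphi,\varphi')=(\omega^ju_{t,s},\delta_{t'})=\omega^{-j}\,\overline{u_{t,s}(t')},
\]
which is unimodular by (U1).

Now suppose $i=i'$.
Then $(\varphi,\varphi')=(\delta_t,\delta_{t'})+\omega^{j'-j}(u_{t,s},u_{t',s'})$, and (U2) gives
\[
(\varphi,\varphi')=
\begin{cases}
\omega^{j'-j}(u_{t,s},u_{t',s'}), & \text{if } t\neq t';\\
1, & \text{if } t=t' \text{ and } s\neq s';\\
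1+\omega^{j'-j}, & \text{if } t=t' \text{ and } s=s'.
\end{cases}
\]
The first two values are unimodular.
The third is the unimodular scalar $-\omega^{j-j'}$ when $j\neq j'$, and it is $2$ when $j=j'$.

Overall, \eqref{eq: triangle} is a $(2,1)$-equiangular system of $d^2$ vectors in dimension $d=3m$.
Since $p\neq3$, we have $2^2\neq1$.
By Proposition~\ref{prop: Gerzon} the system is a $(2,1,c)$-ETF, and as $d=3\neq0$ in $\F_q$, \eqref{eq: traces} yields $c=2d=6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
There is a complete unbiased family of order $m=\ell^k$.
For $k\geq1$ this is Lemma~\ref{lem: MUB}, and for $k=0$ we take the single vector $1\in\F_{q^2}$.
Now apply Proposition~\ref{prop: triangle}.
For the last statement, we may always take $\ell=3$, and $k$ to be any multiple of the order of $3$ modulo $p$.
\end{proof}

\begin{corollary}
\label{cor: fields}
If $q$ is an odd power of a prime $p\not\equiv1\bmod12$, then $N(d,q)=d^2$ for infinitely many $d$.
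\end{corollary}

\begin{proof}
Either $p\equiv2\bmod3$ or $p\equiv3\bmod4$.
Combine~\eqref{eq: odd extension} with Theorem~\ref{thm: main} in the first case, and with Proposition~\ref{prop: IM} in the second.
\end{proof}

\begin{example}
\label{ex: F4}
When $p=2$ the congruence $\ell^k\equiv1\bmod p$ is automatic.
Hence $\F_4^d$ admits a $(0,1,0)$-ETF of $d^2$ vectors for every $d=3^k$, $k\geq1$.
For $d=9$ it consists of the $27$ vectors
\[
\left[\begin{array}{c|ccc|ccc} \delta_t^\top & \omega^j & \omega^{j+t+s} & \omega^{j+t+2s} & 0&0&0\end{array}\right]^\top,
\qquad j,t,s\in\Z/3\Z,
\]
and their images under cyclic permutations of the three blocks.
Geometrically, these ETFs are sets of pairwise nonorthogonal isotropic points, that is, partial ovoids of the Hermitian polar space $H(d-1,4)$.
In that space Moorhouse's $p$-rank bound for partial ovoids~\cite{M96} equals $d^2$, and so it is attained whenever $d=3^k$.
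\end{example}

\begin{example}
For $q=5$ and $\ell=3$, Theorem~\ref{thm: main} gives equality over $\F_{25}$ in every dimension $d=3^{4l+1}$.
\end{example}

\begin{remark}
When $m=1$, the vectors~\eqref{eq: triangle} are the cyclic shifts of $(1,\omega^j,0)$, which is a form of the Hesse configuration.
Two features of the general case have precedents.
Adjoining a coordinate $\delta_t$ to each of several mutually unbiased bases is the idea behind de~Caen's real equiangular lines~\cite{dC00}; see~\cite{JW15} for related complex constructions.
Supports that meet in exactly one place, like the lines of a projective plane, drive the construction in~\cite{IKM21}.
Our supports are the sides of a triangle, and the congruence $m\equiv1\bmod p$ is what allows the two ideas to work together.
\end{remark}

\subsection{A fiducial vector}

Let $G$ be an abelian group whose exponent divides $q+1$.
As in~\cite{GIJM}, a \textbf{Gabor ETF} is an ETF in $\F_{q^2}^G$ obtained from one \textbf{fiducial vector} by applying all modulations (multiplications by characters $G\to\T_q$), followed by all translations.

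\begin{theorem}
\label{thm: Gabor}
In the setting of Theorem~\ref{thm: main}, suppose $\ell\geq5$ and $k\geq1$.
Take $K=\F_{\ell^k}$, $\chi$ as in Lemma~\ref{lem: MUB}, and $G=\Z/3\Z\times K$.
Then
\[
\varphi(i,x)=
\begin{cases}
\delta_0(x), & \text{if } i=0;\\
\chi(x^3), & \text{if } i=1;\\
0, & \text{if } i=2
\end{cases}
\]
is the fiducial vector of a Gabor $(2,1,6)$-ETF in $\F_{q^2}^G$.
\end{theorem}

\begin{proof}
The characters of $G$ are the maps $(i,x)\mapsto\omega^{ij}\chi(sx)$ with $(j,s)\in G$.
Modulating $\varphi$ by $(j,s)$ and then translating by $(i,t)$ produces the vector~\eqref{eq: triangle}, with $u_{t,s}$ given by~\eqref{eq: cubic}.
Apply Lemma~\ref{lem: MUB} and Proposition~\ref{prop: triangle}.
\end{proof}

For instance, $q=32$ admits a Gabor ETF in every dimension $d=3\cdot11^k$.

\section{Necessary conditions for Gerzon equality}
\label{sec: necessary}

Next we show that equality in Gerzon's bound restricts the pair $(d,q)$.

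\begin{theorem}
\label{thm: necessary}
Suppose $d\geq2$, and $\F_{q^2}^d$ admits an $(a,b)$-equiangular system of $d^2$ vectors with $a^2\neq b$.
Then $p\nmid d$, $b\neq0$, and $a^2=(d+1)b$.
Furthermore, the following hold.
\begin{itemize}
\item[(a)]
Let $q$ be odd.
Put $\Delta=d$ if $d$ is odd, and $\Delta=b$ if $d$ is even.
If $d\equiv0,1\bmod4$, then $\Delta$ is a square in $\F_q$.
If $d\equiv2,3\bmod4$, then $-\Delta$ is not a square in $\F_q$.
\item[(b)]
Let $q=2^e$.
If $e$ is odd, then $d\equiv1,3\bmod8$.
If $e$ is even, then $d\equiv1\bmod4$.
\end{itemize}
\end{theorem}

For odd $q$, parameter relations like those in the first assertion appear in the characterization of tight projective $2$-designs in~\cite{IKM21}.
We obtain (a) and (b) by evaluating one quadratic form in two coordinate systems.
Background on quadratic forms may be found in~\cite{Gr02}.

\begin{proof}
Put $n=d^2$ and $\gamma=a^2-b\neq0$.
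Let $\{\varphi_j\}_{j\in[n]}$ be the given system, and let $A_j=\varphi_j\varphi_j^*$.
By Proposition~\ref{prop: Gerzon} we have $\sum_jA_j=cI$, where $c=0$ if $a=0$.

We begin with the parameters.
Suppose $\sum_jx_jA_j=0$ with $x_j\in\F_{q^2}$, and let $\sigma=\sum_jx_j$.
Taking the trace, before and after multiplying by $A_i$, gives $a\sigma=0$ and $\gamma x_i+b\sigma=0$.
If $a\neq0$, it follows that the $A_j$ form a basis for $\F_{q^2}^{d\times d}$.
If $a=0$, it follows that they satisfy only one relation up to scaling, and so they span the traceless matrices.
In the latter case $b\neq0$, and~\eqref{eq: traces} shows that $n\equiv1\bmod p$, so that $I$ is not traceless.

The linear map $\Psi(X)=\sum_j\tr(A_jX)A_j$ satisfies $\Psi(A_i)=\gamma A_i+bcI$ and $\Psi(I)=acI$.
In view of the last paragraph,
\[
\Psi(X)=\gamma X+\lambda\tr(X)I \quad\text{for all } X\in\F_{q^2}^{d\times d},
\qquad
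\lambda=\begin{cases} bc/a, & \text{if } a\neq0;\\ -\gamma/d, & \text{if } a=0.\end{cases}
\]
Let $E_{11}$ and $E_{12}$ be the usual matrix units.
Since $\rank A_j\leq1$,
\[
\lambda=\Psi(E_{11})_{22}=\sum_j(A_j)_{11}(A_j)_{22}=\sum_j(A_j)_{21}(A_j)_{12}=\Psi(E_{12})_{12}=\gamma.
\]
If $a=0$, this says that $d=-1$ in $\F_q$, and then $\gamma=-b=db$.
If $a\neq0$, it says that $bc=a\gamma$.
Then~\eqref{eq: traces} gives $a^2\gamma=abc=b\gamma+nb^2$, that is, $\gamma^2=nb^2$.
Thus $p\nmid d$, so $c=da$ by~\eqref{eq: traces}, and again $\gamma=db$.
As $\gamma\neq0$, the first assertion follows.

Now for $k\geq2$ let $Z_k=\{x\in\F_q^k:\sum_ix_i=0\}$, with the quadratic form
\[
Q_k(x)=-\sum_{i<j}x_ix_j.
\]
Its polar form is $Q_k(x+y)-Q_k(x)-Q_k(y)=\sum_ix_iy_i$.
In the basis $\{\delta_i-\delta_k\}_{i<k}$ this has matrix $I+J$, whose determinant is $k$.
Let $\nu(\alpha)=\overline\alpha\alpha$ be the norm form on the $\F_q$-plane $\F_{q^2}$.

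Given a square matrix $X$, denote
\[
R(X)=\sum_{i<j}(X_{ij}X_{ji}-X_{ii}X_{jj}).
\]
Up to sign this is a coefficient of the characteristic polynomial, and so $R(YZ)=R(ZY)$ whenever both products are defined.
On the $\F_q$-space $\mathscr{S}_0$ of traceless self-adjoint $d\times d$ matrices, $R$ is visibly the orthogonal sum of $Q_d$ and $\binom d2$ copies of $\nu$.
Meanwhile, let $\Phi$ be the matrix with columns $\varphi_j$.
For $x\in Z_n$, the matrix $\sum_jx_jA_j=\Phi\operatorname{diag}(x)\Phi^*$ belongs to $\mathscr{S}_0$, and
\[
R\Bigl(\sum_jx_jA_j\Bigr)=R\bigl(\operatorname{diag}(x)\Phi^*\Phi\bigr)=\sum_{i<j}x_ix_j(b-a^2)=\gamma\, Q_n(x).
\]
Since $\gamma Q_n$ is nondegenerate, this map $Z_n\to\mathscr{S}_0$ is injective.
Both spaces have dimension $n-1$, and therefore
\begin{equation}
\label{eq: isometry}
db\cdot Q_n\;\cong\; Q_d\perp\underbrace{\nu\perp\dots\perp\nu}_{\binom d2}.
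\end{equation}

For (a), fix a nonsquare $\varepsilon\in\F_q$.
Then $\nu\cong x^2-\varepsilon y^2$, whose polar form has determinant $-4\varepsilon$.
By~\eqref{eq: isometry}, the scalars $(db)^{n-1}n$ and $d(-\varepsilon)^{\binom d2}$ agree up to a nonzero square factor.
Here $n$ is a square, and $n-1$ is even precisely when $d$ is odd.
Hence $\Delta(-\varepsilon)^{\binom d2}$ is a nonzero square, which is (a).

For (b), observe that $d$ is odd.
Given a nondegenerate quadratic form $Q$ of even dimension over $\F_q$, let $\tau(Q)\in\F_2$ be the absolute trace of its Arf invariant.
Then $\tau$ is additive over orthogonal sums, it is unchanged by rescaling $Q$, and $\tau(\nu)=1$ because $\nu$ is anisotropic.
For odd $k$ the form $Q_k$ is defined over $\F_2$, where its Arf invariant is $0$ or $1$ according as the sum of $(-1)^{Q_k(x)}$ over binary vectors of even weight is positive or negative.
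That sum equals
\[
\sum_{w\text{ even}}\binom kw(-1)^{w/2}=\operatorname{Re}\,(1+\mathrm{i})^k=2^{k/2}\cos(k\pi/4),
\]
and so the Arf invariant over $\F_2$ is $(k^2-1)/8 \bmod 2$.
Over $\F_q$ we obtain $\tau(Q_k)=e(k^2-1)/8\bmod2$.
Since $n\equiv1\bmod8$, \eqref{eq: isometry} now implies
\[
e\,\frac{d^2-1}{8}+\binom d2\equiv0\bmod2.
\]
Checking $d\equiv1,3,5,7\bmod8$ gives (b).
\end{proof}

As a consequence, the hypothesis $q\equiv2\bmod3$ in Theorem~\ref{thm: main} is not an artifact of our method.

\begin{corollary}
\label{cor: iff}
Suppose $d=3^{2l+1}$ satisfies $d\equiv3\bmod p$.
Then $N(d,q)=d^2$ if and only if $q\equiv2\bmod3$.
\end{corollary}

\begin{proof}
If $q\equiv2\bmod3$, then $3^{2l}\equiv1\bmod p$ and Theorem~\ref{thm: main} applies.
Conversely, suppose $N(d,q)=d^2$, and apply Theorem~\ref{thm: necessary} with $d\equiv3\bmod8$.
We have $p\neq3$.
If $q$ is odd, then $-3$ is not a square in $\F_q$, so that $\F_q^\times$ has no element of order $3$.
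If $q$ is even, then it is an odd power of $2$.
Either way, $q\equiv2\bmod3$.
\end{proof}

We can also finish the classification of even dimensions over $\F_9$.

\begin{corollary}
\label{cor: F9}
If $N(d,3)=d^2$, then $d\equiv1,2\bmod6$.
For even $d$, we have $N(d,3)=d^2$ if and only if $d\equiv2\bmod6$.
In particular, Gerzon's bound is attained in $\F_9^{2^k}$, $k\geq1$, if and only if $k$ is odd.
\end{corollary}

\begin{proof}
We may assume $d\geq2$.
When $q=3$, both cases of Theorem~\ref{thm: necessary}(a) say that $\Delta=1$.
For odd $d$, this means $d\equiv1\bmod3$.
For even $d$ it means $b=1$, so that $d+1=a^2\in\{0,1\}$ in $\F_3$.
As $3\nmid d$, we get $d\equiv2\bmod3$.
Existence for $d\equiv2\bmod6$ is part of Proposition~\ref{prop: IM}.
\end{proof}

\section{Equiangular lines from tournaments}
\label{sec: tournaments}

We now treat every characteristic and all large dimensions, at the price of a lower-order error.

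\begin{theorem}
\label{thm: asymptotic}
If $q$ is not a square, then $\lim_{d\to\infty}N(d,q)/d^2=1$.
\end{theorem}

By~\eqref{eq: odd extension} it suffices to consider $q=p$, and the case $p=3$ follows from Proposition~\ref{prop: IM} and monotonicity in $d$.
We therefore assume $q=p\neq3$ until the proof is complete.
Then $p+1$ does not divide $4$, and we may fix $\theta\in\T_p$ with $\theta^4\neq1$.
Notice that $\theta\notin\F_p$.
Setting $\beta=-(\theta+\overline\theta)\in\F_p$, we have
\begin{equation}
\label{eq: beta}
\theta+\beta=-\overline\theta,
\qquad
\overline\theta+\beta=-\theta,
\qquad
(1+\beta)^2-1=\beta(1-\theta)(1-\overline\theta)\neq0.
\end{equation}

Our plan is to write down nearly $d^2$ simple vectors, and then alter their Gram matrix by a matrix of small rank so that it becomes equiangular.

\subsection{Two matrix lemmas}

The first lemma is a finite field relative of Renes's construction of complex ETFs from Paley tournaments~\cite{R07}.

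\begin{lemma}
\label{lem: tournament}
For infinitely many odd $v$, there exists $A=A^*\in\F_{p^2}^{v\times v}$ with ones on the diagonal, with all other entries in $\{\theta,\overline\theta\}$, and with $\rank A\leq(v+1)/2$.
\end{lemma}

\begin{proof}
Put $\eta=-1/(1+\theta)$.
Then $\overline\eta=\theta\eta\neq\eta$ and $\eta+\overline\eta=-1$, so that $4\eta\overline\eta-1=-(\eta-\overline\eta)^2\neq0$.
By Dirichlet's theorem, there are infinitely many primes $v=4h-1$ for which $h=\eta\overline\eta$ in $\F_p$.
For any such $v$, the adjacency matrix $B$ of the Paley tournament on $\F_v$ has constant row and column sums, and
\[
B+B^\top=J-I,
\qquad
BB^\top=hI+(h-1)J.
\]
On the invariant subspace $\{x\in\F_{p^2}^v:\sum_ix_i=0\}$ these relations become $B^\top=-I-B$ and $(B-\eta I)(B-\overline\eta I)=0$.
This subspace is therefore the direct sum of eigenspaces for $\eta$ and $\overline\eta$.
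Entrywise conjugation interchanges the two, and so each has dimension $(v-1)/2$.
On the first of them, $A=I+\theta B+\overline\theta B^\top$ acts as the scalar $1+\theta\eta+\overline\theta\overline\eta=1+\overline\eta+\eta=0$.
\end{proof}

\begin{lemma}
\label{lem: padding}
For each $C\in\F_{p^2}^{v\times w}$ there is a constant $\kappa$ with the following property.
For every $M\geq1$, some $Mv\times Mw$ matrix $\tilde C$ with unimodular entries satisfies
\[
\rank(\tilde C-I_M\otimes C)\leq\kappa\sqrt M.
\]
\end{lemma}

\begin{proof}
The scalars $\theta-1$ and $\overline\theta-1$ form a basis for $\F_{p^2}$ over $\F_p$, since their ratio is $-\theta$.
Thus every element of $\F_{p^2}$ is a sum of $2p$ terms from $\{0,\theta-1,\overline\theta-1\}$, and we can write
\[
-C=\sum_{k\in[2p]}(X_k-J),
\]
where each $X_k$ is a $v\times w$ matrix with entries in $\{1,\theta,\overline\theta\}$.

Put $y=2p+\lceil\sqrt M\rceil$, choose a prime $r$ with $y\leq r\leq2y$, and identify $[M]$ with a subset of the plane $\F_r^2$.
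For $k\in[2p]$, let $P_k$ be the $M\times M$ zero-one matrix that indicates when two points (possibly equal) lie on a common line of slope $k$.
Then $\rank P_k\leq r$.
Define
\[
\tilde C=I_M\otimes C+J+\sum_{k\in[2p]}P_k\otimes(X_k-J).
\]
Each diagonal block of $\tilde C$ equals $J$.
Two distinct points determine at most one slope, and so every other block equals $J$ or one of the $X_k$.
Finally, $\rank(\tilde C-I_M\otimes C)\leq1+2prw=O(\sqrt M)$.
\end{proof}

\subsection{Asymptotic sharpness of Gerzon's bound}

\begin{proof}[Proof of Theorem~\ref{thm: asymptotic}]
Fix $L\geq2$, choose $v$ and $A$ as in Lemma~\ref{lem: tournament}, and put $w=(v+1)/2$.
By Proposition~\ref{prop: factor}, $A=U^*U$ for some $U\in\F_{p^2}^{w\times v}$.
Choose $\mu\in\F_{p^2}$ with $\overline\mu\mu=\beta$, put $C=\mu U^*$, and let $\kappa$ be given by Lemma~\ref{lem: padding}.

Given $M\geq1$, take $\tilde C$ as in that lemma.
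Let $\tilde A$ be the $M\times M$ block matrix with $A$ in each diagonal block, $\theta J$ in each block above the diagonal, and $\overline\theta J$ in each block below it.
Then $\tilde A$ is self-adjoint, with ones on the diagonal and all other entries in $\{\theta,\overline\theta\}$.
Moreover, $\rank(\tilde A-I_M\otimes A)\leq M$.

Consider the set of tuples $x=(i,j,s,t)$ with $1\leq i<j\leq L$, $s\in[Mv]$, and $t\in[Mw]$.
There are $n=\binom L2M^2vw$ of them.
For $x=(i,j,s,t)$ and $x'=(i',j',s',t')$ define
\[
G_{xx'}=
\begin{cases}
\tilde A_{ss'}+\beta\,\delta_{jj'}\delta_{tt'}, & \text{if } i=i';\\
\theta+\beta\,\delta_{tt'}, & \text{if } i<i' \text{ and } j=j';\\
\overline\theta+\beta\,\delta_{tt'}, & \text{if } i>i' \text{ and } j=j';\\
\tilde C_{st'}, & \text{if } i=j';\\
\overline{\tilde C_{s't}}, & \text{if } j=i';\\
1, & \text{if } \{i,j\}\cap\{i',j'\}=\emptyset,
\end{cases}
\]
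where $\delta$ with two subscripts is the Kronecker delta.
Since $i<j$ and $i'<j'$, exactly one case applies.
The matrix $G$ is self-adjoint, and its diagonal entries equal $1+\beta$.
Off the diagonal, $\beta$ is only ever added to $\theta$ or $\overline\theta$.
By~\eqref{eq: beta}, every off-diagonal entry is unimodular.

To bound the rank of $G$, let $u_s$ be the $s$-th column of $I_M\otimes U$, and let $G_0$ be the Gram matrix of the vectors
\[
\delta_i\otimes u_s+\mu\,\delta_j\otimes\delta_t\in\F_{p^2}^L\otimes\F_{p^2}^{Mw}.
\]
Then $\rank G_0\leq LMw$, and
\[
(G_0)_{xx'}=\delta_{ii'}(I_M\otimes A)_{ss'}+\beta\,\delta_{jj'}\delta_{tt'}+\delta_{ij'}(I_M\otimes C)_{st'}+\delta_{ji'}\overline{(I_M\otimes C)_{s't}}.
\]
Consequently, $G-G_0$ is a sum of four matrices:
\begin{itemize}
\item[(i)] the one with entries $\delta_{ii'}(\tilde A-I_M\otimes A)_{ss'}$, of rank at most $LM$,
\item[(ii)] the one with entries $\delta_{ij'}(\tilde C-I_M\otimes C)_{st'}$, of rank at most $L\kappa\sqrt M$,
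\item[(iii)] the conjugate transpose of (ii),
\item[(iv)] one whose entries depend only on $i,j,i',j'$, of rank at most $L^2$.
\end{itemize}
It follows that
\[
\rank G\leq D(M):=LM(w+1)+2L\kappa\sqrt M+L^2.
\]
For any $d\geq D(M)$, Proposition~\ref{prop: factor} factors $G$ as the Gram matrix of a $(1+\beta,1)$-equiangular system in $\F_{p^2}^d$.
We have $(1+\beta)^2\neq1$ by~\eqref{eq: beta}, and so $N(d,p)\geq\binom L2M^2vw$.

Given large $d$, let $M$ be maximal with $D(M)\leq d$.
Then $M/d\to1/(L(w+1))$ as $d\to\infty$, and since $v=2w-1$,
\[
\liminf_{d\to\infty}\frac{N(d,p)}{d^2}\geq\frac{L-1}{L}\cdot\frac{(2w-1)w}{2(w+1)^2}.
\]
Both $L$ and $w$ may be taken arbitrarily large, so the lower limit is at least $1$.
Gerzon's bound finishes the proof.
\end{proof}

\subsection{Open problems}

The most immediate question concerns the fields missed by Corollary~\ref{cor: fields}, the smallest of which have $q=4$, $9$, and $13$.

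\begin{problem}
Suppose $q$ is a square or $p\equiv1\bmod12$.
Is $N(d,q)=d^2$ for infinitely many $d$?
When $q$ is a square, does $N(d,q)/d^2$ at least tend to $1$?
\end{problem}

Over the two smallest unitary fields, Theorem~\ref{thm: necessary} and Corollary~\ref{cor: F9} leave only the following dimensions undecided.

\begin{problem}
For which $d\equiv1,3\bmod8$, other than powers of $3$, is Gerzon's bound attained in $\F_4^d$?
Is it attained in $\F_9^d$ for any $d\equiv1\bmod6$ with $d>1$?
\end{problem}

\end{document}
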